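\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,natbib,hyperref}
\usepackage[ruled,vlined]{algorithm2e}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Exact Monte Carlo inference for semiparametric discrete data regression, and when it is tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Counts and rounded data are often modeled by passing a latent Gaussian regression through an unknown monotone transformation. The Bayesian bootstrap is a natural prior for this transformation, but the available Monte Carlo algorithm replaces the likelihood by a surrogate. This paper gives a Monte Carlo sampler for the \emph{exact} joint posterior and determines its complexity. We show that, for every data set of size $n$ and all latent means bounded by $M$, the marginal likelihood under a Bayesian bootstrap or Dirichlet process prior is proportional to the extended rank likelihood up to a factor $\exp\{O(M^2+\log n)\}$. The proof yields a rejection sampler that turns rank posterior draws into exact draws of the regression function and the transformation, under any regression prior with this bound. For linear models, the posterior can be sampled in polynomial time when $M=O(\sqrt{\log n})$, whatever the number of covariates or the pattern of ties, although it need not be log-concave. The exponent is optimal. Sampling is NP-hard in general, and a polynomial-time sampler for $M\le(\log n)^{1/2+\delta}$ would solve 3SAT instances of size $\nu$ in time $\exp(\nu^{1-\delta'})$.
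\end{abstract}

\section{Introduction}
Zero-inflation, heaping and bounded support are hard to capture with parametric count distributions. An unknown transformation of a latent regression accommodates all three. For covariates $x_i\in\R^p$ and responses $y_i\in\mathbb{Z}$, $i=1,\ldots,n$, consider
\begin{align}
y_i&=F_Y^{-1}\{F(z_i)\},\label{tr}\\
z_i&=\eta_i+\epsilon_i,\qquad \eta_i=\mu_\theta(x_i),\qquad \epsilon_i\stackrel{iid}{\sim}N(0,1).\label{mod}
\end{align}
Here $F$ is a fixed \emph{reference} distribution function with a positive, continuously differentiable density $f$, and $F_Y$ is an unknown distribution function on the integers. The transformation is $g=F^{-1}\circ F_Y$. The regression function $\mu_\theta$ may be linear, additive, a sum of trees or a Gaussian process.

\citet{KW21} proposed this parametrization with a Bayesian bootstrap (BB) for $F_Y$, and with $F$ equal to the prior predictive distribution of the latent data. Their goal was Monte Carlo inference for $p(\theta,g\mid y)=p(g\mid y)\,p(\theta\mid y,g)$. They derived the second factor exactly. For the first, they drew $F_Y$ from the ordinary BB, which omits the part of the likelihood that involves the regression. The omitted term can matter even in large samples.

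\begin{example}\label{ex-sur}
Take an intercept and one balanced covariate with values $\pm1$. Zellner's $g$-prior with scale $n$ gives $F=N(0,3)$. Suppose that, in each covariate group, three response values occur with frequencies $1/4$, $1/2$ and $1/4$. Under the surrogate, the distance between the two latent cutpoints converges to $2\sqrt3\,\Phi^{-1}(3/4)$. The likelihood is maximized only when this distance is $2\Phi^{-1}(3/4)$, and the exact posterior, with the coefficients restricted to a bounded neighborhood of zero, concentrates there. The two distributions are asymptotically singular.
\end{example}

We therefore ask whether the exact joint posterior admits Monte Carlo sampling, and at what cost. The difficulty is that the BB density is the reciprocal of a product of up to $n$ category probabilities. This destroys log-concavity, and the non-log-concave coordinates are coupled through $\theta$.

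The answer is governed by the range $M=\max_i|\eta_i|$ of the latent means, measured in noise standard deviations. We establish three results.
\begin{enumerate}
\item The marginal likelihood of $\eta$ under the BB, or under a Dirichlet process (DP) with fixed concentration, is proportional to the extended rank likelihood up to a factor $\exp\{O(M^2+\log n)\}$. This holds for all data and all $\eta$ in the range, with no assumption that the model is correct (Theorem~\ref{thm-bound}).
\item Exact draws of $(\theta,g)$ are obtained from the rank posterior by rejection, with an expected number of proposals of the same order (Theorem~\ref{thm-mc}). For linear models this gives polynomial-time sampling when $M=O(\sqrt{\log n})$.
\item Neither result can be improved to $\exp(M^{2-\delta})$. For the first this is unconditional. For the second it holds unless 3SAT has much faster algorithms (Theorem~\ref{thm-hard}).
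\end{enumerate}
The threshold $\sqrt{\log n}$ is the order of the maximum of $n$ sub-Gaussian variables. Thus the tractable regime includes sub-Gaussian designs with a bounded signal-to-noise ratio.

Section~\ref{sec-related} reviews related work. Section~\ref{sec-bnp} compares the nonparametric marginal likelihood with the rank likelihood. Section~\ref{sec-post} gives the sampler and the complexity threshold. Section~\ref{disc} concludes, and all proofs are in Appendix~\ref{sec-proofs}.

\section{Related work}\label{sec-related}
The closest work is \citet{KW21} and its sequel for continuous data \citep{KW23}. Both note that the likelihood for $g$ is a surrogate and suggest importance sampling as a correction, without bounding its cost. The sequel also uses a data-dependent reference distribution and a location-scale adjustment. We keep the prior fixed and target its exact posterior. Dirichlet priors on category probabilities are also used in cumulative probability models \citep{JHS21}, where inference relies on Markov chain Monte Carlo (MCMC).

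The rank likelihood removes the transformation altogether \citep{Pettitt82}. \citet{Hoff07} developed its extension to tied data for copula models, and \citet{HB26} study that extension for regression. See \citet{BR97} for asymptotic theory without ties. On its own, the rank likelihood provides no posterior for $g$. The idea that a rank-type likelihood should arise from a diffuse nonparametric prior goes back to \citet{Kalb78} and, for the BB, to \citet{KL03}. Those results use the special form of the proportional hazards model. We are not aware of an earlier finite-sample comparison for Gaussian latent errors that is uniform over the data.

For a fixed transformation and a linear model, the posterior is selection normal \citep{Durante19,KW21}, and exact draws are available from the truncated normal sampler of \citet{Botev17}. Our algorithm needs only draws of this type. \citet{SR11} showed that Dirichlet priors with small parameters can make inference NP-hard in topic models. Our reduction exploits the same singularity of the Dirichlet density, but must also compress the instance into a short range of the latent scale.

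\section{Bayesian nonparametrics and the rank likelihood}\label{sec-bnp}
Let $y_{(1)}<\cdots<y_{(K)}$ be the distinct observed values, with $K\ge2$. Put $N_j=\{i:y_i=y_{(j)}\}$ and $n_j=|N_j|$. Write $P_i$ for the $N(\eta_i,1)$ law, $\phi$ and $\Phi$ for the standard normal density and distribution function, and $F(I)$ for the reference probability of an interval $I$. The symbol $C$ denotes absolute constants that may change between appearances.

The likelihood depends on $F_Y$ only through its masses $\pi_1,\ldots,\pi_K$ at the observed values and its masses $r_0,\ldots,r_K$ on the open intervals below, between and above them. Under $F_Y\sim\mathrm{DP}(\alpha H)$ \citep{Ferg73}, the law of these masses on the simplex is proportional to
\begin{equation}\label{prior}
\Pi_\alpha(d\pi,dr)=\prod_{j=1}^K\pi_j^{\alpha_j-1}\,d\pi_j\ \prod_{j=0}^K\beta_jr_j^{\beta_j-1}\,dr_j .
\end{equation}
Here $\alpha_j$ and $\beta_j$ are the corresponding masses of $\alpha H$, so they sum to $\alpha$. When $\beta_j=0$, the $j$th factor is a point mass at $r_j=0$. The case $\alpha=0$ is the BB \citep{Rubin81}.

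The masses $r_0,\pi_1,r_1,\ldots,\pi_K,r_K$ cut the line into consecutive intervals with these reference probabilities. Let $J_j$ be the interval of probability $\pi_j$. The two likelihoods to be compared are
\[
L_\alpha(\eta)=\int\prod_{j=1}^K\prod_{i\in N_j}P_i(J_j)\,d\Pi_\alpha,\qquad L_R(\eta)=\pr_\eta(z\in\C),
\]
where $\C=\{z:\max_{N_j}z_i<\min_{N_{j+1}}z_i\text{ for all }j<K\}$. The first is the exact marginal likelihood and the second is the extended rank likelihood. The \emph{rank posterior} is the law of $(\theta,z)$ under \eqref{mod} and the prior on $\theta$, conditional on $z\in\C$.

\subsection{An exact identity}\label{sec-id}
We first reparametrize the masses. Let $c_j$ be the left endpoint of $J_{j+1}$, let $c_0=-\infty$ and $c_K=\infty$, and put $I_j=(c_{j-1},c_j)\supseteq J_j$, ignoring endpoints. Define
\[
b_0=r_0/F(I_1),\qquad b_j=r_j/(\pi_j+r_j)\quad(1\le j\le K).
\]
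Then $(c,b)$ determines the masses and conversely. Under the BB, $b=0$ and $J_j=I_j$.

The main idea is to use extreme latent observations as cutpoints. Given $z\in\C$, choose a \emph{pivot} category $k$ with probability $n_k/n$ and set
\begin{equation}\label{cuts}
c_j=\max_{i\in N_j}z_i\quad(j<k),\qquad c_j=\min_{i\in N_{j+1}}z_i\quad(j\ge k).
\end{equation}
Independently, draw $b_j\sim\mathrm{Beta}(\beta_j,1)$ for $j=0,\ldots,K$, with $b_j=0$ if $\beta_j=0$. Let $Q_\eta$ be the law of $(c,b)$ when $z\sim N_n(\eta,I_n)$ is conditioned on $\C$, and let $\E_\eta$ denote the corresponding expectation. Placing an observation at the end of $I_j$ contributes a density factor of order $1/|I_j|$ for short intervals. This reproduces the singularity of the BB.

For $j\ne k$, let $e_{jk}$ be the endpoint of $I_j$ that faces $I_k$. Define
\begin{align}
A_{jk}&=\frac1{n_j}\sum_{i\in N_j}\frac{\phi(e_{jk}-\eta_i)}{P_i(I_j)}\,\frac{F(I_j)}{f(e_{jk})},
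&S&=\sum_{k=1}^KF(I_k)\prod_{j\ne k}A_{jk},\label{defS}\\
\Omega&=(1-b_0)^{\beta_1}F(I_1)^{\beta_0}\prod_{j=1}^K\pi_j^{\alpha_j}F(I_j)^{\beta_j},
&V&=\Omega\prod_{j=1}^K\Big\{\frac{F(I_j)}{F(J_j)}\prod_{i\in N_j}\frac{P_i(J_j)}{P_i(I_j)}\Big\},\label{defV}
\end{align}
and the \emph{weight} $W=V/S$. Under the BB, $V=1$. Since $A_{jk}$ depends on $k$ only through the sign of $j-k$, cumulative products give $W$ in $O(n)$ operations.

\begin{theorem}\label{thm-id}
For every $\eta\in\R^n$, as measures in $(c,b)$,
\[
\prod_{j=1}^K\prod_{i\in N_j}P_i(J_j)\,d\Pi_\alpha=\frac{n}{\prod_jn_j}\,L_R(\eta)\,W\,dQ_\eta .
\]
In particular, $L_\alpha(\eta)=(n/\prod_jn_j)\,L_R(\eta)\,\E_\eta W$.
\end{theorem}

\subsection{Uniform bounds}
Our main bound requires the reference distribution to be more diffuse than the noise:
\begin{equation}\label{diffuse}
|(\log f)'(t)|\le|t|/2+M\qquad\text{for all }t .
\end{equation}

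\begin{example}\label{ex-ref}
A Gaussian mixture with means in $[-M,M]$ and variances at least 2 satisfies \eqref{diffuse}, since its score is an average of the component scores. For fixed covariates and $\theta\sim N_p(0,\Sigma_\theta)$, \citet{KW21} use the equally weighted mixture of $N(0,1+x_i'\Sigma_\theta x_i)$. Take their default $\Sigma_\theta=n(X'X)^{-1}$, with an intercept. All leverages lie in $[1/n,1]$, so the variances lie in $[2,n+1]$. Hence \eqref{diffuse} holds and $f(0)\ge\{2\pi(n+1)\}^{-1/2}$.
\end{example}

Put
\[
\Lambda=(M+1)^2+\log n+\max\{0,-\log f(0)\},\qquad B=e^{13(M+1)^2}/f(0).
\]

\begin{theorem}\label{thm-bound}
Assume \eqref{diffuse}. For every data set and every $\eta\in[-M,M]^n$, we have $W\le B$ and $\E_\eta W\ge e^{-C(1+\alpha)\Lambda}$. Consequently,
\[
e^{-C(1+\alpha)\Lambda}\le\frac{\prod_jn_j}{n}\,\frac{L_\alpha(\eta)}{L_R(\eta)}\le e^{13\Lambda}.
\]
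\end{theorem}

The bounds do not involve the number of categories, their sizes or the base measure $H$. This is notable because the integral defining $L_\alpha$ has dimension at least $K-1$, and $K$ may equal $n$. Integrating against a prior gives the following.

\begin{corollary}\label{cor-post}
Assume \eqref{diffuse} and let the prior on $\theta$ be supported on $\{\max_i|\mu_\theta(x_i)|\le M\}$. Then the exact posterior is proper, and the density of its $\theta$-marginal with respect to that of the rank posterior lies in $[e^{-C(1+\alpha)\Lambda},e^{C(1+\alpha)\Lambda}]$. For two such priors and the same $F$, the exact and rank-based log Bayes factors differ by at most $C(1+\alpha)\Lambda$.
\end{corollary}

For bounded $M$ and $\alpha$ in Example~\ref{ex-ref}, the density ratio is polynomial in $n$. Any concentration bound of the form $e^{-n\varepsilon_n^2}$ with $n\varepsilon_n^2\gg\log n$ therefore transfers between the two posteriors, in either direction.

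A sharper statement holds when the BB is placed on the distribution of $y$ at $\eta=0$. This is the case $F=\Phi$, which \eqref{diffuse} excludes.

\begin{theorem}\label{thm-base}
Let $F=\Phi$ and $\alpha=0$. For every data set and every $\eta\in[-M,M]^n$,
\[
\Big|\log\Big\{\frac{\prod_jn_j}{n}\,\frac{L_0(\eta)}{L_R(\eta)}\Big\}\Big|\le CM\big(M+\sqrt{\log n}\big).
\]
Under any prior supported on this range, the total variation distance between the exact and rank posteriors of $\theta$ obeys the same bound.
\end{theorem}

\section{Posterior inference}\label{sec-post}
Theorems~\ref{thm-id} and~\ref{thm-bound} give Algorithm~\ref{alg}. The transformation enters only after step 1, so the same correction applies to every regression model. If the prior on $\theta$ is unbounded, we restrict it to $\{\max_i|\eta_i|\le M\}$ and leave $F$ unchanged. The target is then the exact posterior conditional on that event.

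\begin{algorithm}[h]
\begin{enumerate}
\item Draw $(\theta,z)$ from the rank posterior.
\item Draw $k$ with probability $n_k/n$ and compute $c$ from \eqref{cuts}.
\item Draw $b_j\sim\mathrm{Beta}(\beta_j,1)$ for $j=0,\ldots,K$, and compute $(\pi,r)$ from $(c,b)$.
\item With probability $W/B$, return $(\theta,\pi,r)$. Otherwise go to step 1.
\end{enumerate}
\caption{Exact Monte Carlo sampler for the joint posterior.}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm-mc}
Under the conditions of Corollary~\ref{cor-post}, Algorithm~\ref{alg} returns an exact draw from the joint posterior of $(\theta,\pi,r)$. For every data set, the expected number of proposals is at most $e^{C(1+\alpha)\Lambda}$.
\end{theorem}

The mass $r_j$ is distributed within its interval by an independent Dirichlet process, as in the prior. Predictive draws then follow from \eqref{tr}--\eqref{mod}. When $\alpha>0$, they can take unobserved values without any interpolation of $g$.

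\subsection{The linear model}
Let $\eta=o+X\theta$ with a known offset $o$. Let the prior be Gaussian, restricted to a bounded full-dimensional polytope $\mathcal P$ on which $\max_i|\eta_i|\le M$. The rank posterior is then a truncated multivariate normal. Thus the exact semiparametric posterior requires only the kind of draw that is already needed for a known transformation. Below, the inputs are rational and evaluations of $\Phi$, $f$, $F$ and $F^{-1}$ count as single operations.

\begin{corollary}\label{cor-poly}
Under \eqref{diffuse}, the exact joint posterior of the linear model can be sampled within total variation distance $\varepsilon$ in time $e^{C(1+\alpha)\Lambda}$ times a polynomial in the input length and $\log(1/\varepsilon)$. This is polynomial time for all data sets if $\alpha=O(1)$, $f(0)\ge n^{-O(1)}$ and $M=O(\sqrt{\log n})$.
\end{corollary}

\subsection{The threshold for tractability}
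The factor $e^{O(M^2)}$ cannot be avoided by a better algorithm or a better analysis.

\begin{theorem}\label{thm-hard}
Let $\alpha=0$ and fix a reference distribution with $|(\log f)'(t)|\le|t|$, for example $N(0,2)$ or $N(0,1)$. Consider algorithms that sample the exact posterior of $\theta$ in the linear model within total variation distance $1/4$.
\begin{enumerate}
\item[(a)] If such an algorithm runs in polynomial time, then $\mathrm{NP}=\mathrm{RP}$.
\item[(b)] Let $\delta>0$. Suppose that such an algorithm runs in time $\exp(M^{2-\delta})$ times a polynomial, or in polynomial time on the inputs with $M\le(\log n)^{1/2+\delta}$. Then, for some $\delta'>0$, 3SAT instances of size $\nu$ can be solved in randomized time $O\{\exp(\nu^{1-\delta'})\}$.
\item[(c)] For arbitrarily large $M$ there is a data set with $n\le M^C$ for which $\log(L_0/L_R)$ varies by at least $M^2/(C\log^4M)$ over $[-M,M]^n$.
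\end{enumerate}
\end{theorem}

Part (b) does not rely on the exponential time hypothesis. See \citet{SH26} for lower bounds under a weaker hypothesis of this kind. On the instances used in the proof, the rank posterior is log-concave and can be sampled in polynomial time. The hardness is therefore caused entirely by the prior on the transformation.

\section{Conclusion}\label{disc}
The exact posterior of the semiparametric discrete data model is a bounded reweighting of the rank posterior. This gives a finite-sample Bayesian justification for the extended rank likelihood, an exact sampler for the regression function and the transformation, and a complexity threshold at $M\approx\sqrt{\log n}$.

The results have limits. They assume Gaussian latent errors and a fixed reference distribution. The constants are large and have not been optimized, so they establish tractability rather than practical speed, and we report no experiments. Algorithm~\ref{alg} is exact given exact rank posterior draws, whereas the running time in Corollary~\ref{cor-poly} uses a Markov chain with a prescribed error for that step. Finally, the lower bound is for worst-case data and designs. It leaves open whether data generated by the model are easier when $M$ is large.

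\appendix
\section{Proofs and technical details}\label{sec-proofs}
We use standard properties of the normal hazard $\lambda=\phi/(1-\Phi)$: $t\le\lambda(t)\le1+\max(t,0)$, $0<\lambda'<1$, and $\lambda'(t)\ge2/\pi$ for $t\ge0$ \citep{Samp53}.

\begin{proof}(Theorem~\ref{thm-id})
Write $q_j=F(I_j)$ and let $\mathrm{Be}_j$ be the $\mathrm{Beta}(\beta_j,1)$ law. For $j\ge2$ we have $\pi_j=q_j(1-b_j)$ and $r_j=q_jb_j$, with Jacobian $q_j$. Hence
\[
\pi_j^{\alpha_j-1}\beta_jr_j^{\beta_j-1}\,d\pi_j\,dr_j=\frac{dq_j}{q_j}\,\mathrm{Be}_j(db_j)\,\frac{q_j}{\pi_j}\,\pi_j^{\alpha_j}q_j^{\beta_j}.
\]
For $j=1$, apply this substitution to $(\pi_1,r_1)$, whose sum is $(1-b_0)q_1$, and then to that sum and $r_0$. The result has the same form, with the additional factor $(1-b_0)^{\beta_1}q_1^{\beta_0}\,\mathrm{Be}_0(db_0)$. Also $dq_1\cdots dq_{K-1}=\prod_{j<K}f(c_j)\,dc_j$. The left side of the identity is therefore $t(c)\,V\,dc\prod_j\mathrm{Be}_j(db_j)$, where
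\begin{equation}\label{deft}
t(c)=\mathcal L(c)\,\frac{\prod_{j<K}f(c_j)}{\prod_{j\le K}F(I_j)},\qquad \mathcal L(c)=\prod_{j=1}^K\prod_{i\in N_j}P_i(I_j).
\end{equation}

Fix the pivot $k$. We have $z\in\C$ with cutpoints $c$ exactly when every observation lies in the closure of its interval and, for each $j\ne k$, one member of $N_j$ equals $e_{jk}$. So the density of $c$ given $\C$ and $k$, multiplied by $L_R(\eta)$, is
\[
\mathcal L(c)\prod_{j\ne k}\sum_{i\in N_j}\frac{\phi(e_{jk}-\eta_i)}{P_i(I_j)}=t(c)\,F(I_k)\prod_{j\ne k}n_jA_{jk}.
\]
The equality holds because $(e_{jk})_{j\ne k}$ lists each finite cutpoint once. Averaging over $k$ with weights $n_k/n$ gives $t(c)\,S\prod_jn_j/n$. Since $W=V/S$, the identity follows.
\end{proof}

The next two lemmas control the latent data given arbitrary ranks. In both, $\eta\in[-M,M]^n$ and $z\sim N_n(\eta,I_n)$ is conditioned on $\C$.

\begin{lemma}\label{lem-range}
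Each of $\max_iz_i$ and $-\min_iz_i$ is stochastically smaller than $M+\max_i\epsilon_i$, where the $\epsilon_i$ are independent standard normals.
\end{lemma}
\begin{proof}
The set $\C$ is closed under coordinatewise maxima and minima, so the density of $z$ is multivariate totally positive of order two. Increasing functions are therefore nonnegatively correlated \citep{KR80}. Replacing $\eta$ by $(M,\ldots,M)$ multiplies the density by a constant times the increasing function $\exp\{\sum_i(M-\eta_i)z_i\}$. It thus increases $\max_iz_i$ stochastically. When all means are equal, the ranks are independent of the order statistics, so conditioning on $\C$ does not affect the maximum. The minimum is treated symmetrically.
\end{proof}

\begin{lemma}\label{lem-gap}
Let $R=M+\sqrt{2\log(16n)}$, $\zeta=1/(64n^2R)$ and $\Delta_j=\min_{N_{j+1}}z_i-\max_{N_j}z_i$. The event $\mathcal E=\{\max_i|z_i|\le R,\ \min_j\Delta_j>\zeta\}$ has probability at least $3/4$.
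\end{lemma}
\begin{proof}
By Lemma~\ref{lem-range}, $\pr(\max_i|z_i|>R)\le1/8$. Fix $j$ and let $\mathcal U=N_{j+1}\cup\cdots\cup N_K$. Obtain $z^0$ from $z$ by subtracting $\Delta_j$ from the coordinates in $\mathcal U$. Given $z^0$, the density of $\Delta_j$ on $(0,\infty)$ is proportional to $\exp(-|\mathcal U|s^2/2-as)$, where $a=\sum_{i\in\mathcal U}(z_i^0-\eta_i)$.

If $\max_i|z_i|\le R$, then $\max_i|z_i^0|\le R$, which gives $|a|\le2nR$. The conditional density then varies by a factor of at most 2 on $[0,1/(4nR)]$. Hence $\pr(\Delta_j\le\zeta,\ \max_i|z_i|\le R)\le8nR\zeta=1/(8n)$. Sum over $j$.
\end{proof}

\begin{proof}(Theorem~\ref{thm-bound})
Let $\rho_i(t)=\phi(t-\eta_i)/f(t)$, and let $\rho_i[I]=P_i(I)/F(I)$ be its $F$-average over $I$. In this notation $A_{jk}=n_j^{-1}\sum_{i\in N_j}\rho_i(e_{jk})/\rho_i[I_j]$.

\emph{Upper bound.} Put $u(t)=\max(0,2M+2-|t|/2)$, so $\int u=8(M+1)^2$. Since $(\log\rho_i)'=\eta_i-t-(\log f)'$, condition \eqref{diffuse} gives
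\begin{equation}\label{outward}
(\log\rho_i)'\le u\ \text{ on }[-1,\infty),\qquad(\log\rho_i)'\ge-u\ \text{ on }(-\infty,1].
\end{equation}
In particular,
\begin{equation}\label{suprho}
\sup_t\rho_i(t)\le\bar\rho:=\phi(0)e^{4(M+1)^2}/f(0).
\end{equation}
We have $\Omega\le1$ and $P_i(J_j)\le P_i(I_j)$. Keeping one observation from each category in \eqref{defV} gives $V\le\prod_jV_j$, where $V_j=\min_{i\in N_j}\rho_i[J_j]/\rho_i[I_j]$.

Consider any $k$ for which $I_k$ meets $[-1,1]$. Then $I_j\subseteq[-1,\infty)$ for $j>k$, and $I_j\subseteq(-\infty,1]$ for $j<k$. By \eqref{outward}, for $j\ne k$,
\[
\frac{A_{jk}}{V_j}\ge\frac1{n_j}\sum_{i\in N_j}\frac{\rho_i(e_{jk})}{\rho_i[J_j]}\ge\exp\Big(-\int_{I_j}u\Big).
\]
The intervals are disjoint, so the product over $j\ne k$ is at least $e^{-8(M+1)^2}$. For the pivot itself, any $i\in N_k$ gives
\[
\frac{F(I_k)}{V_k}\ge\frac{P_i(I_k)}{\rho_i[J_k]}\ge\frac{\phi(M+1)\,|I_k\cap[-1,1]|}{\bar\rho}.
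\]
Summing over these $k$ yields
\[
1/W\ge2\phi(M+1)\,e^{-8(M+1)^2}/\bar\rho=2f(0)\,e^{-12.5(M+1)^2}\ge1/B .
\]

\emph{Lower bound.} Work on the event $\mathcal E$ of Lemma~\ref{lem-gap}, and note that $R^2\le C\Lambda$. Whatever the pivot, the finite cutpoints lie in $[-R,R]$. Every bounded $I_j$ contains one of the gaps, so every $I_j$ contains a subinterval of $[-R-1,R+1]$ of length $\zeta$. On this range, $f$ and $\phi(\cdot-\eta_i)$ are at least $e^{-C\Lambda}$. Hence
\begin{equation}\label{masses}
F(I_j)\ge e^{-C\Lambda},\qquad P_i(I_j)\ge e^{-C\Lambda}\qquad\text{for all }i,j.
\end{equation}
On $[-R,R]$ we have $|(\log\rho_i)'|\le4R$. Thus $A_{jk}\le e^{4R|I_j|}$ for bounded $I_j$, and the product of these terms is at most $e^{8R^2}$. For the two unbounded intervals, \eqref{suprho} and \eqref{masses} give $A_{jk}\le\bar\rho/\min_iP_i(I_j)\le e^{C\Lambda}$. Since $\sum_kF(I_k)=1$, it follows that $S\le e^{C\Lambda}$.

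Suppose next that all $b_j\le b_*=e^{-C'\Lambda}$, where $C'$ is a large absolute constant. Then $F(I_j\setminus J_j)\le2b_*F(I_j)$, so $P_i(I_j\setminus J_j)\le2b_*\bar\rho$. By \eqref{masses}, $P_i(J_j)/P_i(I_j)\ge1-1/(2n)$ and $\pi_j\ge F(I_j)/2\ge e^{-C\Lambda}$. Each base in the product defining $\Omega$, after grouping $(1-b_0)F(I_1)=\pi_1+r_1$, is at least $\min_j\pi_j$, and the exponents sum to $\alpha$. Therefore $V\ge\Omega/2\ge e^{-C\alpha\Lambda}/2$.

The variables $b_j$ are independent of $z$, and all are at most $b_*$ with probability $b_*^{\sum_j\beta_j}\ge b_*^\alpha$. Combining these estimates gives $\E_\eta W\ge e^{-C(1+\alpha)\Lambda}$. The last assertion follows from Theorem~\ref{thm-id} and $B\le e^{13\Lambda}$.
\end{proof}

\begin{proof}(Theorem~\ref{thm-base})
Now $V=1$ and $\log\rho_i$ is linear with slope $\eta_i$. Hence $|\log A_{jk}|\le M|I_j|$ for bounded $I_j$. For the top interval, $A_{Kk}$ is an average of the ratios $\lambda(c_{K-1}-\eta_i)/\lambda(c_{K-1})$. Since $0<(\log\lambda)'(t)=\lambda(t)-t\le1+|t|$, we obtain $|\log A_{Kk}|\le M(1+M+|c_{K-1}|)$. The bottom interval is symmetric. With $R'=\max_i|z_i|$, this gives
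\[
|\log W|\le2M(1+M)+4MR'.
\]
Write $t_+=\max(t,0)$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem-range} and Gaussian concentration,
\[
\E_\eta e^{4MR'}\le\E\exp[8M\{M+(\max_i\epsilon_i)_+\}]\le\exp\{40M^2+8M\sqrt{2\log(n+1)}\}.
\]
This bounds both $\E_\eta W$ and $\E_\eta W^{-1}$, and $\E_\eta W\ge1/\E_\eta W^{-1}$. Theorem~\ref{thm-id} gives the first claim. If the log likelihood ratio is bounded by $\tau$, then the posterior density ratio is at least $e^{-2\tau}$, so the total variation distance is at most $2\tau$.
\end{proof}

\begin{proof}(Theorem~\ref{thm-mc} and Corollary~\ref{cor-poly})
A proposal has law proportional to $p(d\theta)\,L_R(\eta)\,dQ_\eta$, where $p(d\theta)$ is the prior. By Theorem~\ref{thm-id}, multiplying by $W$ gives the joint posterior up to a constant. By Theorem~\ref{thm-bound}, $W/B\le1$ and the acceptance probability is at least $e^{-C(1+\alpha)\Lambda}$. This proves the theorem.

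For the corollary, stop after $T=\lceil e^{C(1+\alpha)\Lambda}\log(2/\varepsilon)\rceil$ proposals and generate each within total variation distance $\varepsilon/(2T)$. By Lemma~\ref{lem-range}, we may restrict $z$ to a cube of radius $M+O\{\sqrt{\log(nT/\varepsilon)}\}$. The proposal is then a Gaussian restricted to a bounded full-dimensional rational polytope. Such a log-concave law can be sampled in time polynomial in the input length and the logarithm of the inverse error \citep{LV06}.
\end{proof}

The lower bound rests on the following construction. It places $G$ reciprocal factors of the BB density in a latent range of order $\sqrt G\log^2G$.

\begin{lemma}\label{lem-gadget}
Fix $F$ as in Theorem~\ref{thm-hard} and an integer $D\ge10$. For all sufficiently large $G$, let $\kappa$ be the least power of two exceeding $\sqrt G\log^2G$, and let $M=3\kappa$. One can construct in polynomial time a data set of size $O(G\kappa^2)$ and an affine map $d\mapsto\eta(d)$ from $[5,D+7]^G$ into $[-M,M]^n$ such that
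\begin{equation}\label{gadget}
C^{-G}Z\prod_{g=1}^Gd_g^{-1}\le L_0\{\eta(d)\}\le C^GZ\prod_{g=1}^Gd_g^{-1}.
\end{equation}
Here $Z>0$ does not depend on $d$, and $C$ does not depend on $D$. The same holds after padding the data to any larger size $n\le e^{\kappa^2}$.
\end{lemma}

\begin{proof}
\emph{Construction.} Put $\ell=\lceil2\log\kappa\rceil$, $\bar\omega=2\ell+D+9$ and $\bar s=G\bar\omega/\kappa$. For large $G$,
\begin{equation}\label{scales}
\bar\omega(2+\bar s)\le\kappa,\qquad(1+\bar s)^2\le G.
\end{equation}
Let $s_0=0$ and $s_g=s_{g-1}+(2\ell+d_g)/\kappa\le\bar s$. The categories, in increasing order, are
\[
\mathsf C_0,\mathsf A_0,\mathsf B_0,\mathsf C_1,\ldots,\mathsf C_G,\mathsf A_G,\mathsf B_G,\mathsf C_{G+1}.
\]
For each $g=0,\ldots,G$, include:
\begin{itemize}
\item $\kappa^2$ observations in $\mathsf A_g$ with mean $s_g+\kappa$;
\item $\kappa^2$ observations in $\mathsf B_g$ with mean $s_g-\kappa$;
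\item one observation in $\mathsf C_g$ with mean $s_g-\ell/\kappa+\kappa$;
\item one observation in $\mathsf C_{g+1}$ with mean $s_g+\ell/\kappa-\kappa$.
\end{itemize}
All means lie in $[-M,M]$. Write the three cutpoints bounding $\mathsf A_g$ and $\mathsf B_g$ as
\[
s_g+(U_g-\ell)/\kappa,\qquad s_g+T_g/\kappa,\qquad s_g+(\ell-U_g')/\kappa,
\]
and call $U_g,T_g,U_g'$ their \emph{deviations}. For a bounded category, let $\omega$ be $\kappa$ times the length of its interval. Thus $\omega$ equals $\ell+T_g-U_g$ for $\mathsf A_g$, $\ell-T_g-U_g'$ for $\mathsf B_g$, and $d_g+U_g+U_{g-1}'$ for $\mathsf C_g$. Let $\omega_0\in\{\ell,d_g\}$ be its value at zero deviations. Let $\sigma$ be the sum of the absolute deviations of the finite endpoints of a category.

\emph{The integrand.} We have $L_0=\int t(c)\,dc$, with $t$ as in \eqref{deft}. Put
\[
\Psi(x)=\Phi(x-\kappa),\qquad\psi(x)=(\log\Psi)'(x)=\lambda(\kappa-x),\qquad\chi(x,\omega)=1-\frac{\Psi(x-\omega/\kappa)}{\Psi(x)}.
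\]
Each observation in $\mathsf A_g$ has likelihood $\Psi(T_g/\kappa)\chi(T_g/\kappa,\omega)$, and each in $\mathsf B_g$ has likelihood $\Psi(-T_g/\kappa)\chi(-T_g/\kappa,\omega)$. The two single observations attached to $g$ have likelihoods $\Psi(U_g/\kappa)\chi(U_g/\kappa,\omega)$ and $\Psi(U_g'/\kappa)\chi(U_g'/\kappa,\omega)$. In each case $\omega$ belongs to the category of the observation, and $\chi=1$ for the two unbounded categories.

For an interval $I$, put $h(I)=f(e)/F(I)$. Here $e$ is the upper endpoint for $\mathsf C_0$ and $\mathsf A_0$, and the lower endpoint for all other categories. The prior factor in \eqref{deft} then equals $\prod_Ih(I)/f(T_0/\kappa)$. Within distance $1/(1+|e|)$ of $e$, the function $\log f$ changes by at most $3/2$. Hence
\begin{equation}\label{hbound}
h(I)\le C\max(1/|I|,\,1+|e|),\qquad\text{and}\qquad h(I)\ge\frac1{C|I|}\ \text{ if }|I|(1+|e|)\le1.
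\end{equation}
Finally, $\log\Psi(x)+\log\Psi(-x)$ is even and its second derivative lies in $[-2,-1/2]$. Therefore
\begin{equation}\label{pin}
e^{-T^2}\le\{\Psi(T/\kappa)\Psi(-T/\kappa)/\Psi(0)^2\}^{\kappa^2}\le e^{-T^2/4}.
\end{equation}

\emph{Upper bound.} Consider a bounded category. By \eqref{scales} and \eqref{hbound},
\[
h(I)\le C\kappa\max\{1/\omega,\,(1+\sigma)/\bar\omega\}.
\]
Concavity of $\log\Psi$ gives $\chi(x,\omega)\le(\omega/\kappa)\psi(x-\omega/\kappa)$. So each $\chi$ in this category is at most $C(1+\sigma)\min(1,\omega)$. Also $\omega_0\le\bar\omega$ and $\omega_0\le(1+\omega)(1+\sigma)$. Using one factor $\chi$, we obtain
\begin{equation}\label{tame}
\chi\,h(I)\le C(1+\sigma)^3\kappa/\omega_0 .
\end{equation}
For the two unbounded categories, $h(I)\le C(2+\bar s)(1+\sigma)$. Moreover, $1/f(T_0/\kappa)\le e^{T_0^2/8}/f(0)$.

The remaining $\kappa^2-1$ factors $\chi$ in $\mathsf A_g$ confine $U_g$ from above. Drop the index $g$ and suppose that $U\ge0$. The argument $(U-\ell)/\kappa$ of $\Psi$ at the lower endpoint is at least $-1$, so $\psi\le\kappa+2$ there. Since $\omega\le\ell+|T|$,
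\[
1-\chi\ge e^{-\omega(1+2/\kappa)}\ge e^{-\ell+U-2|T|-1},\qquad\text{so}\qquad\chi^{\kappa^2-1}\le\exp(-e^{U-2|T|-3}).
\]
By concavity, $\Psi(U/\kappa)\le\Psi(0)e^{U\psi(0)/\kappa}$, with $\psi(0)/\kappa\in[1,2]$. Together, these two factors are at most $\Psi(0)\gamma(U,T)$, where
\[
\gamma(U,T)=e^U\quad(U\le0),\qquad\gamma(U,T)=\exp(2U-e^{U-2|T|-3})\quad(U>0).
\]
The same bound holds for $U'$ and $\mathsf B_g$. Bound any unused $\chi$ by one.

Each deviation enters \eqref{tame}, or the bound for an unbounded category, twice. After dropping the ordering constraints, the integral therefore factorizes over $g$. Each factor is at most a constant times
\[
\int_{\R^3}\{(1+|U|)(1+|T|)(1+|U'|)\}^6\,e^{-T^2/8}\,\gamma(U,T)\,\gamma(U',T)\,dU\,dT\,dU'.
\]
This is a finite absolute constant, because $\int(1+|U|)^6\gamma(U,T)\,dU\le Ce^{C|T|}$. For large $G$, the factor $(2+\bar s)^2/f(0)$ is at most $e^G$. Including the Jacobian $\kappa^{-3(G+1)}$, we obtain the upper bound in \eqref{gadget} with
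\[
Z=\Psi(0)^{(2\kappa^2+2)(G+1)}\,\kappa^{-3(G+1)}\,(\kappa/\ell)^{2(G+1)}\,\kappa^G .
\]

\emph{Lower bound.} Restrict all deviations to $[-1,1]$. Then $\omega\in[\omega_0-2,\omega_0+2]$ and $\omega\ge3$, so the cutpoints are correctly ordered. By \eqref{scales} and \eqref{hbound}, $h(I)\ge\kappa/(C\omega_0)$ for bounded categories. For the unbounded ones, $h(I)\ge f(e)\ge f(0)e^{-G/2}$. Also $1/f(T_0/\kappa)\ge1/\{Cf(0)\}$.

For $|x|\le1/\kappa$, we have $\psi(x)\ge\kappa-1/\kappa$, and hence $1-\chi(x,\omega)\le\exp\{-\omega(1-\kappa^{-2})\}$. In the categories $\mathsf C_g$ this gives $\chi\ge1/2$. In $\mathsf A_g$ and $\mathsf B_g$ it gives $1-\chi\le e^3/\kappa^2$, so $\chi^{\kappa^2}\ge1/C$. Finally, $\Psi(x)\ge\Psi(0)/C$ on this range. With \eqref{pin}, these estimates prove the lower bound in \eqref{gadget}.

\emph{Padding.} Add observations with mean $3\kappa$ to $\mathsf C_{G+1}$. This multiplies the integrand by at most one. On the region used for the lower bound, the top cutpoint is at most $\kappa$. The additional factor there is at least $1-ne^{-2\kappa^2}\ge1/2$.
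\end{proof}

\begin{proof}(Theorem~\ref{thm-hard})
We use the quasi-linear PCP theorem \citep{Dinur07}. There is a constant $\gamma_0>0$ and a polynomial-time map from 3SAT instances of size $\nu$ to 3SAT instances with $m=\nu(\log\nu)^{O(1)}$ clauses, with the following properties. Satisfiable instances remain satisfiable. Unsatisfiable instances are mapped to ones in which every assignment violates at least $\gamma_0m$ clauses. We may assume that each clause has three literals, possibly repeated, and that every variable occurs.

\emph{The instance.} Let $\theta$ have a coordinate $\xi$ for each variable and a coordinate $v$ for each clause, so $p\le4m$. Represent each literal by $\xi$ or $1-\xi$. To a clause with literals $l_1,l_2,l_3$ attach the five affine functions
\[
l_1,\qquad l_2,\qquad l_3,\qquad v,\qquad l_1+l_2+l_3-1-v,
\]
and list all of these as $w_1(\theta),\ldots,w_{5m}(\theta)$. If the five functions of a clause are within $1/10$ of $\{0,1\}$, then rounding the variables satisfies that clause. Call $\theta$ \emph{good} if fewer than $\gamma_0m$ of the $w_a$ are farther than $1/10$ from $\{0,1\}$. A good $\theta$ exists only if the original instance is satisfiable.

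Let $k$ and $D\ge10$ be integer constants, chosen below. The prior is $N_p(0,I_p)$ restricted to
\[
\mathcal P=\{\theta:-1/D\le w_a(\theta)\le1+1/D\text{ for all }a\}\subseteq[-1,2]^p .
\]
This polytope contains a neighborhood of the point with all $\xi=1/2$ and all $v=1/4$. Apply Lemma~\ref{lem-gadget} with $G=10km$, letting $d$ consist of $k$ copies of $6+Dw_a$ and $k$ copies of $6+D(1-w_a)$ for each $a$. Then $\eta$ is affine in $\theta$, $n$ is polynomial in $\nu$, and $M^2=\nu(\log\nu)^{O(1)}$.

\emph{The posterior.} Put $\Gamma_a=(6+Dw_a)\{6+D(1-w_a)\}$. On $\mathcal P$ we have $\Gamma_a\ge D$, and $\Gamma_a\ge D^2/20$ if $w_a$ is farther than $1/10$ from $\{0,1\}$.

Suppose that the formula is satisfiable. Then some $\theta^*$ has $w_a(\theta^*)\in\{0,1\}$ for all $a$. The cube of half-width $1/(4D)$ around $\theta^*$ lies in $\mathcal P$, and $\Gamma_a\le14D$ on it. Its prior probability is at least $(6e^2D)^{-p}\ge(45D)^{-4m}$. By \eqref{gadget}, the posterior probability that $\theta$ is not good is at most
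\[
\frac{C^G\,D^{-5km}\,(20/D)^{\gamma_0km}}{C^{-G}\,(14D)^{-5km}\,(45D)^{-4m}}\le\big\{C_1^k\,D^{-\gamma_0k}\,(45D)^4\big\}^m,
\]
where $C_1$ is absolute. Choose $k\ge8/\gamma_0$ and then $D$ large, so that this is at most $e^{-m}$.

Accepting if and only if a sampled $\theta$ is good therefore decides satisfiability with one-sided error at most $1/3$. This proves (a). A sampler with cost $\exp(M^{2-\delta})$ times a polynomial gives the first case of (b), since $M^2=\nu^{1+o(1)}$. For the second case, pad the data to $n=\lceil\exp\{M^{2/(1+2\delta)}\}\rceil$, where we may assume $\delta\le1/2$. This is below $e^{\kappa^2}$ for large $\nu$, and it satisfies $M\le(\log n)^{1/2+\delta}$. Time polynomial in $n$ is then $O\{\exp(\nu^{1-\delta'})\}$.

For (c), take $G$ even and a scalar $\theta\in[0,1]$. Let half of the $d_g$ equal $6+D\theta$ and half equal $6+D(1-\theta)$. For a large constant $D$, \eqref{gadget} shows that $L_0$ at $\theta=1/2$ is at most $e^{-G}$ times its value at either endpoint. In contrast, $L_R$ is log-concave in $\eta$ \citep{Prekopa73}, so its value at $\theta=1/2$ is at least the smaller of its endpoint values. Hence $\log(L_0/L_R)$ varies by at least $G\ge M^2/(C\log^4M)$.
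\end{proof}

\end{document}
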